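\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Local hidden-variable model for thermal states of qubit pairs\\
in a multi-qubit Heisenberg model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an explicit local hidden-variable model for any two qubits in the
thermal state of the $N$-qubit Heisenberg model with equal couplings. For
$N\ge3$ it reproduces all projective measurements at every temperature, magnetic
field and anisotropy, so these measurements violate no Bell inequality with any
number of settings. Together with a recent theorem on Werner states it covers
all generalized measurements for $N\ge5$. The central step is a local model for
the two-qubit reduced state of the three-qubit $W$ state, which proves a
conjecture of Brunner and V\'ertesi. We also determine when a violation is
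possible for $N=2$, and apply the results to a cavity-QED model.
\end{abstract}

\maketitle

Bell \cite{Bell} showed that measurements on an entangled pair can produce
correlations which no local hidden-variable (LHV) model explains. Werner
\cite{Werner} later found entangled mixed states which do have such a model.
One violated inequality proves that a state is nonlocal. To prove that it is
local, one has to reproduce a continuum of measurements at once, and exact
constructions are known for few families of states.

Spin systems in equilibrium are a natural source of entangled mixed states
\cite{Arnesen}. Wang \cite{Wang} examined the Clauser-Horne-Shimony-Holt (CHSH)
inequality \cite{CHSH} for two qubits of an $N$-qubit Heisenberg model. His
numerical results showed violations for $N=2$ and none for $N\ge3$, and indicated
that neither heating nor a magnetic field can create one. The absence of CHSH
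violations for $N\ge3$ is now understood from monogamy \cite{Toner,Oliveira}.
More generally, a pair taken from a permutation-invariant state of $N$ qubits
satisfies all Bell inequalities with fewer than $N$ settings per party
\cite{Terhal,BV}. Such arguments cannot decide locality, since Collins and Gisin
\cite{Collins} found a two-qubit state which can be shared with a third party and
still violates a three-setting inequality. For arbitrary projective measurements,
von Selzam and Marquardt \cite{Selzam} gave numerical evidence that pairs in
zero-field $XXZ$ ground states are local.

In a magnetic field the main obstacle is the state
\begin{equation}
\rho_p=p\,|\Psi^+\rangle\langle\Psi^+|+(1-p)|00\rangle\langle00|,
\end{equation}
where $|\Psi^\pm\rangle=(|01\rangle\pm|10\rangle)/\sqrt2$. For $p=2/N$ it is the
pair state of the $N$-qubit $W$ state, which is the ground state of the model in
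a range of parameters. Brunner and V\'ertesi \cite{BV} conjectured in 2012 that
$\rho_p$ is local for some $p>0$. To our knowledge this has not been proved for
any $p>0$. Like every entangled two-qubit state of rank two, $\rho_p$ is steerable
in both directions \cite{ZhangChen}, so models of Werner's type do not exist. The
algorithmic constructions \cite{Hirsch16,Cavalcanti,Porto} treat the continuum of
measurements at the price of some noise, whereas $\rho_p$ has an outcome of
probability exactly zero.

In this paper we give an LHV model for $\rho_p$ for all projective measurements
when $p\le2/3$, and for all positive-operator-valued measures (POVMs) when
$p\le4/9$. The first bound is just what is needed to cover the Heisenberg model
for every $N\ge3$. The construction can be checked by hand, and all decimals in
its definition are exact.

We call a two-qubit state $\rho$ {\em local} for a class of measurements if there
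is a random variable $\omega$, independent of the measurements, such that
\begin{equation}
\tr(\rho\,M_i\otimes M'_j)
=\big\langle p_1(i|M,\omega)\,p_2(j|M',\omega)\big\rangle
\end{equation}
for all $M,M'$ in the class. Here $p_1,p_2$ are probability distributions over the
outcomes and the average is over $\omega$. A local state satisfies every Bell
inequality for that class. For the classes considered below, local states form a
convex set which contains the product states and is invariant under local
unitaries. For projective measurements of $\vec a\cdot\vec\sigma$ and
$\vec a'\cdot\vec\sigma$ it suffices to give {\em responses}
$R_1(\vec a,\omega)$, $R_2(\vec a',\omega)\in[-1,1]$, the expected outcomes at fixed
$\omega$, for which $\langle R_1\rangle$, $\langle R_2\rangle$ and
$\langle R_1R_2\rangle$ take the quantum values. Two-outcome POVMs are mixtures of
projective (possibly trivial) measurements and are then covered too.

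The Hamiltonian of Ref.~\cite{Wang} is
\begin{align}
H={}&\frac J4\sum_{i\ne j}^N(\sigma_{ix}\sigma_{jx}+\sigma_{iy}\sigma_{jy}
+\Delta\sigma_{iz}\sigma_{jz})\nonumber\\
&+\frac B2\sum_{i=1}^N\sigma_{iz},\label{eq:H}
\end{align}
with $\sigma_z|0\rangle=|0\rangle$. The thermal state is proportional to
$e^{-\beta H}$, where $\beta=1/T$, and we include its limit $T\to0$. It is
permutation invariant and commutes with $S_z=\sum_i\sigma_{iz}/2$. The state of
any pair is therefore
\begin{align}
\rho_{12}={}&v_+|00\rangle\langle00|+v_-|11\rangle\langle11|\nonumber\\
&+w(|01\rangle\langle01|+|10\rangle\langle10|)\nonumber\\
&+y(|01\rangle\langle10|+|10\rangle\langle01|),\label{eq:rho}
\end{align}
where $v_++v_-+2w=1$, $|y|\le w$, and
\begin{equation}
w=\frac{1-\langle\sigma_{1z}\sigma_{2z}\rangle}4
=\frac{N^2-4\langle S_z^2\rangle}{4N(N-1)}.\label{eq:w}
\end{equation}

Our main result is the following criterion. {\em Every state of the form
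(\ref{eq:rho}) with}
\begin{equation}
w\le1/3\label{eq:crit}
\end{equation}
{\em is local for all projective measurements.} The constant cannot be raised
beyond $1/\sqrt8\approx0.354$, because for $y=w$ the CHSH expression reaches
$4\sqrt2\,w$.

The criterion reduces to a statement about a single state. The state
(\ref{eq:rho}) is a mixture of the two states with the same diagonal and
$y=\pm w$, and these are related by $\sigma_{1z}$. So we may take $y=w$. Let
$\bar\rho_p$ be $\rho_p$ with both spins flipped, and put
$p_\pm=3wv_\pm/(1-2w)$. Then
\begin{align}
\rho_{12}={}&p_+\rho_{2/3}+(v_+-p_+/3)|00\rangle\langle00|\nonumber\\
&+p_-\bar\rho_{2/3}+(v_--p_-/3)|11\rangle\langle11|,
\end{align}
and all four coefficients are nonnegative when $w\le1/3$. It is thus enough to
show that $\rho_{2/3}$ is local. Before doing so we draw the consequences for the
Heisenberg model.

For $N=2$ the energies are, up to a constant, $\Delta J\pm B$ for $|00\rangle$,
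$|11\rangle$ and $\pm J$ for $|\Psi^\pm\rangle$. Condition (\ref{eq:crit}) becomes
\begin{equation}
\cosh(\beta J)\le2e^{-\beta\Delta J}\cosh(\beta B).
\end{equation}
The left side is at most $e^{\beta|J|}$ and the right side is at least
$e^{\beta(|B|-\Delta J)}$. Hence the pair is local at all temperatures if
\begin{equation}
|B|\ge|J|+\Delta J.\label{eq:two}
\end{equation}
If Eq.~(\ref{eq:two}) fails, the unique ground state is a Bell state and the CHSH
inequality is violated at low temperature. So {\em for $N=2$, projective
measurements violate some Bell inequality at some temperature if and only if
$|B|<|J|+\Delta J$}.

For $N\ge4$, Eq.~(\ref{eq:w}) gives $w\le N/[4(N-1)]\le1/3$. For $N=3$ we have
$S_z^2\ge1/4$, and again $w\le1/3$. Therefore {\em for $N\ge3$ every pair is local
for all projective measurements, for all $J$, $\Delta$, $B$ and $T$}.

We now construct the model for $\rho_{2/3}$. Write
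$\vec a=(s\cos\phi,s\sin\phi,c)$, and similarly for $\vec a'$. We need
\begin{align}
\langle R_1\rangle&=c/3,\qquad\langle R_2\rangle=c'/3,\nonumber\\
\langle R_1R_2\rangle&=\tfrac23ss'\cos(\phi-\phi')-\tfrac13cc'.\label{eq:target}
\end{align}
There are three steps. The first produces the dependence on the azimuths. The
second replaces the latitudes by a polar arc and two points. The third solves the
equations that remain.

For the first step let $\mathcal S$ be the polygon of pairs $(Y,\eta)$ with
\begin{equation}
0\le\eta\le0.696,\quad|Y|+\eta\le1,\quad4|Y|+7\eta\le5.8.\label{eq:S}
\end{equation}
Its vertices are $(\pm1,0)$, $(\pm0.4,0.6)$ and $(\pm0.232,0.696)$. When
$\eta\le0.6$ the last inequality follows from the second. Suppose that one party,
in the {\em first role}, holds $\phi$ and a pair $(X,\xi)$ with $\xi\ge0$ and
$|X|+\xi\le1$. The other, in the {\em second role}, holds $\phi'$ and
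$(Y,\eta)\in\mathcal S$. We claim that they have responses with means $X$ and $Y$,
whose product has the mean
\begin{equation}
XY+\xi\eta\cos(\phi-\phi').\label{eq:planar}
\end{equation}
The proof combines the detection-loophole model of Gisin and Gisin \cite{GG} with
Krivine's cancellation of higher harmonics \cite{Krivine,AGT}.

Let $\chi$ be uniform on $[0,2\pi)$, and let $n=0,1,\dots$ be drawn independently
with probability $(20/21)21^{-n}$. The first party responds with $X+\xi F$, where
\begin{equation}
F=\sgn\cos[3^n(\phi-\chi)].
\end{equation}
For the second party we introduce
\begin{align}
G_0&=\delta_{n0}\cos(\phi'-\chi),\nonumber\\
G_1&=(-1)^n\,g\big(3^n(\phi'-\chi)\big),\\
g(\alpha)&=\tfrac{23}{20}\big(\cos\alpha-\tfrac17\cos3\alpha\big).\nonumber
\end{align}
Since $g=\frac{23}{140}(10\cos\alpha-4\cos^3\alpha)$, it has the sign of
$\cos\alpha$, and $\max g^2=2645/2646<1$. The Fourier series
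$\sgn\cos\alpha=\frac4\pi(\cos\alpha-\frac13\cos3\alpha+\cdots)$ gives
\begin{align}
&\int_0^{2\pi}\frac{d\alpha}{2\pi}\,\sgn(\cos\alpha)\,g(\alpha-\delta)\nonumber\\
&\qquad=\frac{23}{10\pi}\Big(\cos\delta+\frac{\cos3\delta}{21}\Big).
\label{eq:four}
\end{align}
In $\langle FG_1\rangle$ the third harmonic of each $n$ cancels the first harmonic
of $n+1$. Equation (\ref{eq:four}) at $\delta=0$ also gives the mean of $|g|$. We
obtain
\begin{align}
\langle FG_0\rangle&=\tfrac{40}{21\pi}\cos(\phi-\phi'),
&\langle|G_0|\rangle&=\tfrac{40}{21\pi},\nonumber\\
\langle FG_1\rangle&=\tfrac{46}{21\pi}\cos(\phi-\phi'),
&\langle|G_1|\rangle&=\tfrac{11}{10}\cdot\tfrac{46}{21\pi}.
\end{align}
Note that $40/(21\pi)>0.6$ and $46/(21\pi)>0.696$. For the vertices of $\mathcal S$
with $\eta=0$, $0.6$ and $0.696$, take $G$ to be $0$, a multiple of $G_0$ and a
multiple of $G_1$, respectively, with $\langle FG\rangle=\eta\cos(\phi-\phi')$. Then
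$|G|\le1$, and $\langle|G|\rangle$ equals $0$, $0.6$ and $0.7656$. In each case this
is at most $1-|Y|$, so the response
\begin{equation}
G+Y\,\frac{1-|G|}{1-\langle|G|\rangle}
\end{equation}
lies in $[-1,1]$. Both $F$ and $G$ change sign under $\chi\to\chi+\pi$, so
$\langle F\rangle=\langle G\rangle=\langle F|G|\rangle=0$. This proves the claim at the
vertices, and convex combinations give the rest of $\mathcal S$.

For the second step, consider in the $(c,s)$ plane the points
\begin{align}
P_1&=(0.74,\,0.695),\qquad P_2=(0.5,\,0.875),\nonumber\\
P_3&=(0.2,\,1).
\end{align}
Let $\Gamma$ be the part of the boundary of the convex hull of $P_1$ and the unit
disc which runs from $(1,0)$ to $P_1$ in the first quadrant. It consists of a
circular arc and a tangent segment. The segments $P_1P_2$ and $P_2P_3$, and the
segment from $P_3$ to $(-0.2,1)$, lie on the lines $3c+4s=5$, $5c+12s=13$ and
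$s=1$. These lines are tangent to the unit circle. Together with $\Gamma$ and the
mirror images, the segments form a closed curve around the disc. Every unit vector
is therefore a convex combination of vectors $\pm(s\cos\phi,s\sin\phi,c)$ with
\begin{equation}
P=(c,s)\in\Gamma\cup\{P_2,P_3\}.\label{eq:set}
\end{equation}
Equation (\ref{eq:target}) is linear in each vector. So it suffices to find
responses satisfying it for the vectors given by Eq.~(\ref{eq:set}), and to take
the same signed combinations of these responses.

We write $\Gamma$ as $c=f(s)$ with $0\le s\le s_1=0.695$, and put $k=-df/ds$. The
line $3c+2s=3.61$ passes through $P_1$ and misses the disc, as $3.61^2>13$. Since
$f$ is concave, on $\Gamma$ we have
\begin{equation}
3c+2s\le3.61,\quad0\le k(s)\le\tfrac23,\quad k(s)\le\tfrac54s.\label{eq:k}
\end{equation}
The last bound holds because $k=s\sqrt{1+k^2}$ on the circular arc and $k$ is
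constant on the segment. For points of $\Gamma$ we use the abbreviation
\begin{equation}
x=c-0.74=\int_s^{s_1}k(t)\,dt,\qquad0\le x\le0.26.\label{eq:x}
\end{equation}

We add two further hidden variables. A fair coin decides which party takes the
first role. A {\em type} determines the functions $X,\xi,Y,\eta$ of $P$ which are
used in Eq.~(\ref{eq:planar}). We give the types weights of total $3$, so that the
probability of a type is one third of its weight. Let $[\,\cdot\,]$ denote the
weighted sum over types, and define
\begin{align}
U(P,P')&=-[X(P)Y(P')],\nonumber\\
V(P,P')&=[\xi(P)\eta(P')].
\end{align}
Then Eq.~(\ref{eq:target}) follows from the three conditions
\begin{align}
U(P,P')+U(P',P)&=2cc',\label{eq:U}\\
V(P,P')+V(P',P)&=4ss',\label{eq:V}\\
[X(P)+Y(P)]&=2c.\label{eq:M}
\end{align}

\begin{table*}
\caption{The five discrete types. The entries for the second role are multiplied
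by the weight $m$. On $\Gamma$, $x=c-0.74$.}
\label{tab:types}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
&&\multicolumn{3}{c}{First role, $(X,\xi)$}
&\multicolumn{3}{c}{Second role, $(mY,m\eta)$}\\
Type&$m$&$\Gamma$&$P_2$&$P_3$&$\Gamma$&$P_2$&$P_3$\\ \hline
1&$0.1898$&$(-\frac{x}{0.26},1-\frac{x}{0.26})$&$(0,1)$&$(0,1)$
&$(0.1898,\,0)$&$0.26\,(0.169,\,0.508)$&$0.26\,(0.169,\,0.508)$\\
2&$0.184$&$(-1,0)$&$(0,1)$&$(0,1)$
&$(0.184,\,0)$&$(0.119,\,0.0646)$&$(0.04,\,0.127)$\\
3&$0.047$&$(1,0)$&$(0,1)$&$(0,1)$
&$(-0.0111,\,0.04s)$&$(-0.0185,\,0.028)$&$(-0.006,\,0.032)$\\
4&$0.58$&$(1,0)$&$(1,0)$&$(0,1)$
&$(-0.2325-0.75x,\,0.5s)$&$(-0.18,\,0.3711)$&$(-0.09,\,0.40235)$\\
5&$0.12$&$(1,0)$&$(1,0)$&$(1,0)$
&$(-0.12,\,0)$&$(-0.07,\,0)$&$(-0.04,\,0)$
\end{tabular}
\end{ruledtabular}
\end{table*}

\begin{table*}
\caption{The functions $U(P,P')$ and $V(P,P')$. Rows give $P$ and columns give
$P'$. The function $L$ is defined in Eq.~(\ref{eq:L}).}
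\label{tab:UV}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
&\multicolumn{3}{c}{$U(P,P')$}&\multicolumn{3}{c}{$V(P,P')$}\\
&$\Gamma$&$P_2$&$P_3$&$\Gamma$&$P_2$&$P_3$\\ \hline
$\Gamma$&$0.5476+0.73x+0.75x'+2L(x,x')$&$0.3875+0.25x$&$0.176+0.4x$
&$4L(s,s')$&$3.46s-2s^2$&$3.46s-2s^2$\\
$P_2$&$0.3525+0.75x'$&$0.25$&$0.13$&$2s'^2+0.04s'$&$1.53125$&$1.59765$\\
$P_3$&$0.12$&$0.07$&$0.04$&$2s'^2+0.54s'$&$1.90235$&$2$
\end{tabular}
\end{ruledtabular}
\end{table*}

In the third step we specify the types. Five of them are discrete and are listed
in Table~\ref{tab:types}. Their total weight is $1.1208$. The entries for the first
role satisfy $|X|+\xi=1$. The constant entries for the second role satisfy
Eq.~(\ref{eq:S}) by substitution. For types 3 and 4 on $\Gamma$ we have
$\eta\le0.6$, so only $|Y|+\eta\le1$ has to be checked. For type 3 it follows from
$s\le s_1$, and for type 4 it is the first inequality of Eq.~(\ref{eq:k}).

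The other types are labelled by a threshold $t\in[0,s_1]$ and a sign
$\epsilon=\pm1$, and have weight $m(t)\,dt/2$. With $z_+=\max(z,0)$, we set
\begin{align}
h(t)&=3.46-4t-0.508\,k(t),\nonumber\\
m(t)&=h(t)/0.696+\nu\,(t-0.66)_+.
\end{align}
Equations (\ref{eq:k}) and (\ref{eq:x}) give $h>0.34$ and
$\int_0^{s_1}h\,dt=1.30657$. We fix $\nu$ by $\int_0^{s_1}m\,dt=1.8792$, which makes
the total weight $3$. Since $1.30657/0.696<1.8773$ and
$\int_0^{s_1}(t-0.66)_+dt=0.0006125$, we have $\nu>3$.

For these types the first role is
\begin{equation}
(X,\xi)=\begin{cases}(\epsilon,0)&\text{if }s<t,\\(0,1)&\text{if }s\ge t,\end{cases}
\end{equation}
so that the lower case always applies at $P_2$ and $P_3$. The second role, at the
point $P'$, is
\begin{equation}
m(t)\,(Y,\eta)=\big(\theta\,b(t)-\epsilon\,u(t),\;e(t)\big).\label{eq:second}
\end{equation}
The number $\theta\in[0,1]$ depends only on $P'$ and will be chosen below. For
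$P'\in\Gamma$ we take
\begin{align}
e&=4(s'-t)_+,\qquad u=2k(t)\,\big(c'-f(t)\big)_+,\nonumber\\
b&=m-e-u.\label{eq:cap}
\end{align}
For the two remaining points we take
\begin{align}
e&=h,\qquad b=(h/3-u)_+,\nonumber\\
u&=0.081\,k\ \text{ at }P_2,\qquad u=0.231\,k\ \text{ at }P_3.\label{eq:vert}
\end{align}

The polygon $\mathcal S$ is convex and symmetric in $Y$. So Eq.~(\ref{eq:second})
defines a point of $\mathcal S$ provided that $b\ge0$ and $(b+u,e)\in m\,\mathcal S$.
In Eq.~(\ref{eq:cap}), $e$ vanishes for $t>s'$ and $u$ vanishes for $t<s'$. It is
then enough that $u\le m$ and $e\le0.6\,m$. By Eq.~(\ref{eq:k}),
\begin{align}
u&\le\tfrac43(0.26)<0.34/0.696<m,\nonumber\\
0.6\,m-e&\ge0.86\,h-4(s_1-t)\nonumber\\
&=0.1956+0.56\,t-0.43688\,k>0.
\end{align}
In Eq.~(\ref{eq:vert}) we have $b+u=\max(u,h/3)$ and
\begin{equation}
u-\frac h3\le\frac{1.201\,k+4t-3.46}3\le\frac43(t-0.66).
\end{equation}
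Thus $(b+u,e)$ is $h/0.696$ times the vertex $(0.232,0.696)$, plus at most
$\nu(t-0.66)_+$ times the vertex $(1,0)$. It therefore lies in $m\,\mathcal S$, and
all responses are admissible.

The threshold types contribute $\int_{t>s}u\,dt$ to $U$ and $\int_{t<s}e\,dt$ to
$V$, whatever the value of $\theta$. When both points lie on $\Gamma$ these
integrals are $2L(x,x')$ and $4L(s,s')$, where for $z,z'\ge0$
\begin{align}
&L(z,z')=\int_0^z(z'-r)_+\,dr,\nonumber\\
&L(z,z')+L(z',z)=zz'.\label{eq:L}
\end{align}
The other integrals follow from Eq.~(\ref{eq:x}). Adding the discrete types we
obtain Table~\ref{tab:UV}. For two points of $\Gamma$ it gives
\begin{equation}
U(P,P')+U(P',P)=2(0.74+x)(0.74+x'),
\end{equation}
which is Eq.~(\ref{eq:U}), and Eq.~(\ref{eq:V}) follows at once from
Eq.~(\ref{eq:L}). For the pairs $(\Gamma,P_2)$, $(\Gamma,P_3)$, $(P_2,P_2)$,
$(P_2,P_3)$ and $(P_3,P_3)$, the left side of Eq.~(\ref{eq:U}) equals $c$, $0.4c$,
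$0.5$, $0.2$ and $0.08$. The left side of Eq.~(\ref{eq:V}) equals $3.5s$, $4s$,
$3.0625$, $3.5$ and $4$. These are the required values.

It remains to satisfy Eq.~(\ref{eq:M}). The threshold types contribute
$\theta\int b\,dt$. After subtracting the discrete types, the condition reads
\begin{equation}
\theta\int_0^{s_1}b\,dt=\begin{cases}0.9068+3.48\,x&\text{on }\Gamma,\\
0.40556&\text{at }P_2,\\0.33206&\text{at }P_3.\end{cases}\label{eq:theta}
\end{equation}
The right side is positive, so a solution $\theta\in[0,1]$ exists if $\int b\,dt$ is
at least as large. From $b\ge h/3-u$ we find $\int b\,dt>0.414$ at $P_2$ and
$\int b\,dt>0.375$ at $P_3$. On $\Gamma$ we have $\int b\,dt=1.8792-2s^2-x^2$, which
exceeds the right side of Eq.~(\ref{eq:theta}) by
\begin{equation}
3-2c-c^2-2s^2.
\end{equation}
This concave function is at least $(1-c)^2$ on the unit disc and equals $0.00635$
at $P_1$. Hence it is nonnegative on $\Gamma$. This completes the model for
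$\rho_{2/3}$ and proves the criterion (\ref{eq:crit}).

Next we consider measurements with more than two outcomes. We follow the strategy
of Refs.~\cite{Oszmaniec,Hirsch17}, where depolarized POVMs are simulated by
projective measurements. Depolarization would take us out of the family $\rho_p$,
so we use amplitude damping instead. This channel, $\Lambda_\gamma$ with
$0<\gamma\le1$, acts on Bloch vectors as
\begin{equation}
\vec r\mapsto(\sqrt\gamma\,r_x,\ \sqrt\gamma\,r_y,\ 1-\gamma+\gamma r_z),
\end{equation}
and $(\Lambda_\gamma\otimes\Lambda_\gamma)(\rho_p)=\rho_{\gamma p}$. We claim that {\em if
a qubit POVM $\{M_j\}$ has $\ell\ge2$ outcomes and}
\begin{equation}
\gamma\le\frac{\ell}{2(\ell-1)},\label{eq:gamma}
\end{equation}
{\em then $\{\Lambda_\gamma^\dagger(M_j)\}$ is a mixture of POVMs with at most two
nonzero elements.}

Suppose that it is not. Such mixtures $\{E_j\}$ form a compact convex set, so there
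are Hermitian operators $K_j$ with
\begin{equation}
\sum_j\tr\big(\Lambda_\gamma(K_j)M_j\big)<\sum_j\tr(K_jE_j)\label{eq:sep}
\end{equation}
for all of them. We may replace $\{M_j\}$ by an $\ell$-outcome POVM which minimizes
the left side. By the optimality conditions for this semidefinite program
\cite{Yuen}, there is a Hermitian $K$ such that $Q_j=\Lambda_\gamma(K_j)-K\ge0$ and
$\tr(Q_jM_j)=0$ for all $j$. Subtracting $\Lambda_\gamma^{-1}(K)$ from every $K_j$
shifts both sides of Eq.~(\ref{eq:sep}) equally. So we may assume $K=0$, and the
right side is then always positive.

The choice $E_j=\openone$ shows that $\tr Q_j=\tr K_j>0$. We keep only the indices
with $M_j\ne0$. For these, $M_j$ and $Q_j$ have rank one and are orthogonal:
\begin{equation}
M_j=q_j(\openone-\vec n_j\cdot\vec\sigma),\qquad
Q_j=t_j(\openone+\vec n_j\cdot\vec\sigma).
\end{equation}
Here $q_j,t_j>0$, $|\vec n_j|=1$, $\sum_jq_j=1$ and $\sum_jq_j\vec n_j=0$, so at least
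two indices remain. Inverting the channel gives
$K_j=t_j(\openone+\vec r_j\cdot\vec\sigma)$ with
\begin{align}
\vec r_j&=\Big(\frac{n_{jx}}{\sqrt\gamma},\ \frac{n_{jy}}{\sqrt\gamma},\
1-\frac{1-n_{jz}}\gamma\Big),\nonumber\\
|\vec r_j|^2&=1+d_j^2,\qquad d_j=\frac{\sqrt{1-\gamma}}\gamma\,(1-n_{jz}).
\end{align}
Positivity of the right side of Eq.~(\ref{eq:sep}) for all projective measurements
with outcomes $i\ne j$ implies $t_i+t_j>|t_i\vec r_i-t_j\vec r_j|$. We square this
and use $t_i^2d_i^2+t_j^2d_j^2\ge2t_it_jd_id_j$, which yields
\begin{equation}
D_{ij}\equiv1+\vec r_i\cdot\vec r_j-d_id_j>0\qquad(i\ne j).
\end{equation}
On the diagonal $D_{jj}=2$. Both $\vec r_j$ and $d_j$ are affine in $\vec n_j$, so
their averages with the weights $q_j$ are their values at $\vec n=0$. Hence
\begin{equation}
2-\frac1\gamma=\sum_{i,j}q_iq_jD_{ij}>2\sum_jq_j^2\ge\frac2\ell .
\end{equation}
This contradicts Eq.~(\ref{eq:gamma}) and proves the claim.

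Measuring POVMs on $\rho_{2\gamma/3}$ is equivalent to measuring their images under
$\Lambda_\gamma^\dagger$ on $\rho_{2/3}$, which is local for two-outcome measurements.
Every qubit POVM is a mixture of POVMs with at most four nonzero elements
\cite{DAriano}. Taking $\ell=3$ and $\ell=4$, we conclude that {\em $\rho_p$ is
local for three-outcome POVMs if $p\le1/2$, and for all POVMs if $p\le4/9$}. In
particular the conjecture of Ref.~\cite{BV} holds for general measurements.

To pass to thermal states we may again take $y=w$. By permutation invariance,
$\rho_{12}$ is then a mixture of the pair states of the symmetric Dicke states with
$n=0,\dots,N$ excitations. For $n=0,N$ these are product states, and for
$n=1,N-1$ they are $\rho_{2/N}$ and $\bar\rho_{2/N}$. For the other values of $n$ we
use a recent computer-assisted theorem of Zhang {\it et al.} \cite{Zhang}. It
states that the Werner state
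$\frac14(\openone-v\sum_\alpha\sigma_\alpha\otimes\sigma_\alpha)$ is local for all POVMs
whenever it is local for projective measurements. The latter holds for
$v\le0.68$ \cite{Hirsch17}, and we take $v=2/3$. Put
\begin{equation}
\mu=1-\frac{2n}N,\quad\kappa^2=\frac{3N(1-\mu^2)}{4(N-1)},\quad
\tau^2=\frac{2\kappa^2}N.
\end{equation}
Apply to the two qubits of this Werner state the trace-preserving maps
$\vec r\mapsto(\pm\kappa r_x,\pm\kappa r_y,\mu+\tau r_z)$, with opposite signs on the
two sides. The result has the form (\ref{eq:rho}) with $v_+-v_-=\mu$ and
$y=w=n(N-n)/[N(N-1)]$, so it is the pair state of the Dicke state. The maps are
positive if
\begin{equation}
\kappa^2(1-r_z^2)+(\mu+\tau r_z)^2\le1
\end{equation}
for all $r_z$. The maximum of the left side over real $r_z$ is
$\kappa^2+\mu^2N/(N-2)$, and this is at most $1$ when
$1-\mu^2\ge8(N-1)/[N(N+2)]$. The last condition holds for $2\le n\le N-2$, because
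then $1-\mu^2\ge8(N-2)/N^2$ and $N\ge4$. The adjoints of positive trace-preserving
maps take POVMs to POVMs, so these pair states are local for all POVMs. Therefore
{\em for $N\ge5$ every pair in the thermal state is local for all POVMs, for all
$J$, $\Delta$, $B$ and $T$}. For $N=4$ the same holds for three-outcome POVMs. These
two statements are the only ones in this paper which rely on Ref.~\cite{Zhang}.

Finally we turn to the cavity-QED model discussed in Ref.~\cite{Wang}. Atoms
coupled to a strongly detuned empty cavity have the effective Hamiltonian
\cite{Zheng}
\begin{equation}
H_e=\lambda(S_x^2+S_y^2+S_z),
\end{equation}
where $S_\alpha=\sum_i\sigma_{i\alpha}/2$. Up to a constant this is Eq.~(\ref{eq:H})
with $\Delta=0$ and $J=B=\lambda$, so Eq.~(\ref{eq:two}) holds with equality. In this
model every pair of atoms is thus local for projective measurements, for all
$N\ge2$, at every temperature and for either sign of the detuning.

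In summary, we have constructed an exact LHV model for the pair state of the
three-qubit $W$ state, an entangled state of rank two. It shows that for $N\ge3$
the thermal pairs of the multi-qubit Heisenberg model violate no Bell inequality
under projective measurements, and for $N\ge5$ it leads to the same conclusion for
all POVMs. For $N\ge3$ the only cases left open are POVMs with three or more
outcomes at $N=3$ and with four or more outcomes at $N=4$. Our results concern a
single measurement on each qubit of one pair. Local filtering \cite{BV} or joint
measurements on many copies \cite{Chen} can still reveal nonlocality in
$\rho_{2/3}$.

\end{document}
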